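\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\mm}{\mathfrak m}

\title[Shuffle algebras and multi-faced independences]{Shuffle Algebras and Multi-Faced Independences:\\ A Classification of the PreLie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diehl, Gerhold and Gilliers obtained the bifree, biBoolean and type~I bimonotone moment-cumulant relations from the three exponentials of one preLie algebra of functionals on incomplete words. They asked which other preLie algebras of this form describe independences, and whether Boolean-free independence is among them. We classify those whose left half-shuffle exponential defines an independence. The result holds for any finite number of faces, complex weights and any ordering of the letters, and it does not assume positivity. Each algebra carries a triple of universal products. The positive independences that occur are exactly the free-free-Boolean and tensor-Boolean ones. We also determine the independences given by the other two exponentials. In the original setting, exactly seven preLie algebras have an exponential that defines an independence.
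\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Ebrahimi-Fard and Patras \cite{EP1,EP2,EP3} showed that free, Boolean and monotone cumulants are three logarithms of one element in a shuffle algebra. Their calculus has been extended to several states \cite{CE,EP4} and to operator-valued probability \cite{Gi}. Classical cumulants are related to it in \cite{GL}.

Bifreeness \cite{Vo} opened another direction, in which each algebra of random variables has several \emph{faces}. The axioms of multi-faced independence are due to Manzel and Sch\"urmann \cite{MS}. Examples include Liu's free-Boolean and free-free-Boolean independences \cite{Liu1,Liu2}, the continuous families of Gerhold, Hasebe and Ulrich \cite{GHU}, and the exceptional products of Gerhold and Var\v so \cite{GV}.

The shuffle calculus for two faces was built by Diehl, Gerhold and Gilliers \cite{DGG}. They define a shuffle algebra of functionals on words in which some letters are placeholders. To a set $U$ of placeholder patterns they attach a subspace $\mm_U$, and they find two sets for which $\mm_U$ is a preLie subalgebra. By their main theorem, the left half-shuffle exponential of the first gives the bifree moment-cumulant relation. Its other two exponentials give the biBoolean and type~I bimonotone relations. The second algebra gives tensor independence. Two problems are left open: to classify the preLie algebras $\mm_U$ that have a probabilistic meaning \cite[Section~5.2]{DGG}, and to place Boolean-free independence in such a triple \cite[Section~6.2]{DGG}.

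We address both problems. By an \emph{independence} we mean a universal product that satisfies the usual factorization axiom \cite{Mu}, recalled in Section~\ref{sec:cum}. Positivity is not required. We allow any finite set of faces, replace $U$ by a complex weight $\omega$, and allow any ordering of the letters in the definition of the half-shuffles. The results are as follows.
\begin{enumerate}
\item Every positive symmetric multi-faced independence solves a left half-shuffle fixed point equation on some subspace $\mm_\omega$ (Theorem~\ref{thm:all}).
\item The preLie subalgebras $\mm_\omega$ whose left half-shuffle exponential defines an independence are classified by explicit finite data. For each of them, all three exponentials define universal products (Theorem~\ref{thm:main}, the main result). With three or more faces there are continuous families.
\item The positive independences in this classification are the free-free-Boolean and tensor-Boolean ones (Corollary~\ref{cor:pos}).
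\item The full exponential reaches only monotone-tensor independences. The right half-shuffle exponential reaches only tensor and Boolean independence (Theorems~\ref{thm:star} and~\ref{thm:right}).
\item In the setting of \cite{DGG} there are exactly seven sets $U$ for which $\mm_U$ is a preLie subalgebra and one of the exponentials defines an independence. One of them gives Boolean-free independence (Corollary~\ref{cor:two}).
\end{enumerate}

The technique of splitting and merging blocks comes from Speicher \cite{Sp} and from Gerhold and Var\v so \cite{GV}. Lemma~\ref{lem:up} is a version of the criteria in \cite{GV}, and item~(1) is essentially their reduction to two-block partitions in shuffle language. The positive products in items~(3) and~(4) were constructed in \cite{GHU,Liu1,Liu2}. What is new about them here is their characterization.

\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:comb} introduces orderings and decides when a moment-cumulant relation defines an independence.
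\item Section~\ref{sec:words} recalls the shuffle algebra and reduces the preLie condition to one quadratic identity.
\item Section~\ref{sec:lie} contains the classification and its consequences.
\end{itemize}

\subsection{Conventions}
\begin{enumerate}
\item $F$ is a finite set of faces, and every letter of a word has a face. The left-to-right order $<$ is the \emph{natural order}.
\item $A,B,C,\dots$ are disjoint sets of positions in a word. Juxtaposition denotes union, and we omit the braces around singletons. We write $m(A)$ for the first letter of $A$, and $A<B$ if all of $A$ precedes all of $B$.
\item Two adjacent letters with the same face are \emph{twins}. We say that $B$ \emph{touches} $C$ if a letter of $B$ is a twin of a letter of $C$.
\item $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.
\end{enumerate}

\section{Combinatorics of multi-faced independences}\label{sec:comb}

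\subsection{Orderings}

\begin{Definition}
An \emph{ordering} assigns to every word over $F$ a total order $\lessdot$ on its positions, compatibly with passing to subwords. We write $B\lessdot C$ if the $\lessdot$-least letter of $BC$ lies in $B$.
\end{Definition}

The natural order is an ordering. So is the \emph{necklace order} for $F=\{\LL,\RR\}$ used in \cite{DGG}, which lists the $\LL$-letters increasingly and then the $\RR$-letters decreasingly.

Let $u$ be a word containing every face, and consider the $\lessdot$-least letter of $uu$. If it lies in the first copy of $u$, then a letter of its face placed in front of any word is $\lessdot$-least. Otherwise the same holds for a letter placed at the end. Reversing all words exchanges the two cases, so \emph{we always assume the first case}. The symbol $e$ denotes such a new letter in front, which is least for both $<$ and $\lessdot$.

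\subsection{Cumulants and universal products}\label{sec:cum}

A multi-faced algebra is a free product $\mathcal A=\bigsqcup_{f\in F}\mathcal A^f$ of non-unital algebras. A linear functional on $\mathcal A$ is the same as a multilinear function $\varphi$ on words with letters in the $\mathcal A^f$ which is \emph{consistent}. This means that $\varphi(w)=\varphi(\bar w)$ whenever $\bar w$ arises from $w$ by multiplying two twins.

A \emph{universal product} assigns to functionals $\varphi_i$ on $\mathcal A_i$ a functional $\varphi_1\odot\varphi_2$ on $\mathcal A_1\sqcup\mathcal A_2$. It is associative, natural for face-preserving homomorphisms, and restricts to the $\varphi_i$. It is \emph{positive} if it preserves states. We call it an \emph{independence} if it satisfies the factorization axiom
\[
(\varphi_1\odot\varphi_2)(a_1a_2)=(\varphi_1\odot\varphi_2)(a_2a_1)=\varphi_1(a_1)\varphi_2(a_2),\qquad a_i\in\mathcal A_i .
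\]
The biBoolean and type~I bimonotone products do not satisfy this axiom. They enter our classification as the companions of bifreeness.

Let $\alpha_\pi$ be complex numbers indexed by the partitions of words over $F$, equal to $1$ on one-block partitions. We also write $\alpha(V_1,\dots,V_n)$ for the weight of $\{V_1,\dots,V_n\}$. The relation
\[
\varphi(w)=\sum_\pi\alpha_\pi\prod_{V\in\pi}k(V)
\]
defines the cumulants $k$ of $\varphi$, where $k(V)$ is the value on the subword at $V$. Let $\varphi_1\odot_\alpha\varphi_2$ be the function whose cumulants are those of $\varphi_i$ on words from $\mathcal A_i$, and zero on mixed words. This operation is natural, associative and restricts to the $\varphi_i$. It is therefore a universal product exactly when it preserves consistency.

\begin{Lemma}\label{lem:up}
The operation $\odot_\alpha$ is a universal product if and only if:
\begin{enumerate}
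\item[(U1)] contracting two twins in one block does not change $\alpha_\pi$;
\item[(U2)] if blocks $B,C\in\pi$ touch and $\pi'$ arises by merging them, then $\alpha_\pi=\alpha_{\pi'}\,\alpha(B,C)$.
\end{enumerate}
It is an independence if and only if, in addition,
\begin{enumerate}
\item[(U3)] $\alpha_{\pi\cup\rho}=\alpha_\pi\alpha_\rho$ whenever all letters of $\pi$ precede all letters of $\rho$.
\end{enumerate}
In that case we also have
\begin{enumerate}
\item[(U4)] $\alpha_\pi$ is unchanged when a new first letter is added to the block of the first letter, or a new last letter to the block of the last letter.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (U1) and (U2), and let $\bar w$ arise by multiplying the twins $x,y$. For $V\ni x,y$ put
\[
d(V)=k(\bar V)-k(V)-\sum_{BC=V,\ x\in B,\ y\in C}\alpha(B,C)k(B)k(C).
\]
Then $\varphi(\bar w)-\varphi(w)=\sum_\pi\alpha_\pi\,d(V_0)\prod_{V\ne V_0}k(V)$, where $\pi$ runs over the partitions having a block $V_0\ni x,y$. By induction, $\varphi$ is consistent if and only if $d=0$. For a product, with $x,y$ from the same algebra, every term of $d$ vanishes on mixed words. So consistency is preserved.

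For the converse, let the \emph{test functional} $\varphi_V$, on the free algebra generated by the letters of $V$, be $1$ on the word $V$ and $0$ on all other monomials. The product of the $\varphi_V$, $V\in\pi$, takes the value $\alpha_\pi$ on $w$. Multiplying two twins of one block gives (U1). If $x\in B$ and $y\in C$ are twins, form $\varphi_B\odot_\alpha\varphi_C$ first and treat $xy$ as one letter. This functional is $\alpha(B,C)$ on the contracted word $BC$ and zero on its proper subwords, which gives (U2).

Test functionals also show that factorization implies (U3), and the converse is immediate.

For (U4), let $V$ be the block of the first letter $v$. Put a new letter $x$ and a twin $v'$ of $v$ in front, forming a block $\{x,v'\}$. By (U3) the weight is still $\alpha_\pi$. Now merge this block with $V$ by (U2), and contract $v'v$ by (U1). The statement for last letters is symmetric.
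\end{proof}

We use one result on positivity \cite[Theorem~5.3 and Section~7]{GV}. Every positive symmetric universal product is some $\odot_\alpha$, where $\alpha$ equals $1$ on two singletons and does not depend on the faces of the first and last letters. With (U1), this gives $\alpha(A,B)=1$ for $A<B$.

\section{Words on a multi-faced family of random variables}\label{sec:words}

\subsection{Shuffle structure}

An \emph{incomplete word} $(A|B)$ has placeholders at the positions $A$ and random variables at the positions $B$. A placeholder records only a face. Let $\mathfrak g$ be the space of functions on incomplete words that vanish when $B=\varnothing$, and put $\varepsilon(A|B)=[B=\varnothing]$. As in \cite{DGG}, set
\[
(\ell_1\star\ell_2)(A|D)=\sum_{BC=D}\ell_1(A|B)\,\ell_2(AB|C).
\]
Fix an ordering. Let $\ell_1\prec\ell_2$ collect the terms with $B\lessdot C$, and $\ell_1\succ\ell_2$ the remaining terms. A triple product is a sum over decompositions of $D$ into three parts, and the three shuffle relations sort its terms by the part containing the $\lessdot$-least letter. So $\mathfrak g$ is a shuffle algebra, with preLie product $\ell_1\lhd\ell_2=\ell_1\prec\ell_2-\ell_2\succ\ell_1$.

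Besides $\exp_\star$ there are the exponentials $\exp_\prec\ell$ and $\exp_\succ\ell$. They solve $M=\varepsilon+\ell\prec M$ and $M=\varepsilon+M\succ\ell$ respectively.

\subsection{Weights}

\begin{Definition}
A \emph{weight} is a complex function $\omega(A,B)$, defined for $B\neq\varnothing$, with $\omega(\varnothing,B)=1$. It depends only on the faces and the relative positions of the letters of $A$ and $B$. For a function $k$ on words put $\hat k(A|B)=\omega(A,B)k(B)$, and let $\mm_\omega$ be the space of all $\hat k$.
\end{Definition}

The spaces $\mm_U$ of \cite{DGG} are those with $\omega=1_U$, where $U$ contains all patterns without placeholders. We call $\mm_\omega$ a preLie subalgebra if it is closed under $\lhd$ for every set of random variables.

\begin{Proposition}\label{prop:pl}
The space $\mm_\omega$ is a preLie subalgebra if and only if, for all $A$ and all nonempty $B,C$,
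\begin{equation}\tag{PL}
\omega(A,B)\omega(AB,C)-\omega(A,C)\omega(AC,B)=\omega(A,BC)\bigl(\omega(B,C)-\omega(C,B)\bigr).
\end{equation}
In particular, this property does not depend on the ordering.
\end{Proposition}

\begin{proof}
Closure means $(\hat k\lhd\hat l)(A|D)=\omega(A,D)\,(\hat k\lhd\hat l)(\varnothing|D)$. Take distinct variables and compare the coefficients of $k(B)l(C)$. This gives (PL) for $B\lessdot C$, and both sides of (PL) are antisymmetric in $B$ and $C$.
\end{proof}

\begin{Remark}
Some probabilistic requirement is needed for a useful classification. Indeed, (PL) holds whenever the patterns with placeholders in the support of $\omega$ all have the same length.
\end{Remark}

List the blocks of a partition as $V_1\lessdot\dots\lessdot V_n$. Iterating the fixed point equations shows that $\exp_\prec\hat k$ and $\exp_\succ\hat k$ are given, on words without placeholders, by the moment-cumulant relations with weights
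\begin{equation}\label{eq:ab}
\alpha_\pi=\prod_j\omega(V_1\cdots V_{j-1},V_j),\qquad
\beta_\pi=\prod_j\omega(V_{j+1}\cdots V_n,V_j).
\end{equation}
For $\exp_\prec\hat k\,(A|D)$, one adds $A$ to each first argument in $\alpha_\pi$. We write $\odot_\prec=\odot_\alpha$ and $\odot_\succ=\odot_\beta$.

Suppose that (PL) holds. Then $\exp_\star\mm_\omega$ is a group by the Baker--Campbell--Hausdorff formula. Moreover $\exp_\prec=\exp_\star\circ\,\Omega'$, where the preLie Magnus expansion $\Omega'$ and its inverse are series of iterated preLie products \cite[Section~5]{EP3}. Hence
\begin{equation}\label{eq:magnus}
\exp_\prec\mm_\omega=\exp_\star\mm_\omega .
\end{equation}
By triangularity, each $\varphi$ extends uniquely to an element $\Phi$ of this group. The group law defines a third associative operation,
\begin{equation}\label{eq:star}
(\varphi_1\odot_\star\varphi_2)(w)=\varphi_1(A)\,\Phi_2(A|D),
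\end{equation}
where $A$ and $D$ are the positions of the letters from $\mathcal A_1$ and $\mathcal A_2$. Again, it is a universal product exactly when it preserves consistency.

\section{Lie theory of multi-faced independences}\label{sec:lie}

\subsection{The left half-shuffle fixed point equation}

\begin{Theorem}\label{thm:all}
Suppose that $\alpha$ satisfies \textup{(U1)} and \textup{(U2)}, that $\alpha(A,B)=1$ for $A<B$, and that $\alpha$ does not depend on the face of the first letter. This covers all positive symmetric universal products. Put
\[
\omega_\alpha(A,B)=\alpha(eA,B),
\]
and use the natural order. Then the solution of $M=\varepsilon+\hat k\prec M$, with $\hat k\in\mm_{\omega_\alpha}$, satisfies $M(\varnothing|w)=\sum_\pi\alpha_\pi\prod_{V\in\pi}k(V)$. Moreover, $\odot_\alpha$ is an independence.
\end{Theorem}

\begin{proof}
By (U1) and the hypothesis on the first letter, the letters of $V_1$ before $m(V_2)$ can be replaced by a single letter of any face. Choose a twin of $m(V_2)$. Then (U2) gives $\alpha_\pi=\alpha(V_1,V_2)\,\alpha(V_1V_2,V_3,\dots)$. Iterating yields \eqref{eq:ab} with $\omega=\omega_\alpha$. Since $\omega_\alpha(A,B)$ ignores the letters of $A$ before $m(B)$, property (U3) follows.
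\end{proof}

The weight $\omega=\omega_\alpha$ has three further properties. In the last two, $m(B)<m(C)$, and they are (U2) for the partition $\{eA,B,C\}$.
\begin{enumerate}
\item[(W1)] $\omega(A,B)$ is unchanged by contracting twins within $A$ or within $B$, and by deleting letters of $A$ before $m(B)$.
\item[(W2)] $\omega(A,B)\omega(AB,C)=\omega(A,BC)\omega(B,C)$ if $B$ touches $C$.
\item[(W3)] $\omega(A,B)\omega(AB,C)=\omega(A,C)\omega(AC,B)$ if $A$ touches $C$.
\end{enumerate}

\begin{Lemma}\label{lem:local}
Let a weight $\omega$ satisfy \textup{(W1)--(W3)}. Then, for the natural order, $\odot_\prec$ is an independence. Furthermore,
\begin{align}
\omega(A,B)&=\omega(A,B_{\le v})\,\omega(A,B_{\ge v})&&\text{for }v\in B,\label{eq:chain}\\
\omega(A,B)&=\omega(m(A),B)\,\omega(B,A)&&\text{if }m(B)<m(A),\label{eq:swap}\\
\omega(A,B)&=\prod_{p\in AB,\ p\ge m(B)}\gamma(p,p',p'').\label{eq:local}
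\end{align}
Here $p'$ is the next letter in the set containing $p$, and $p''$ is the next letter in the other set. Either is $\infty$ if it does not exist. The factors are $\gamma(p,c,x)=\omega(x,pc)$, $\gamma(p,\infty,x)=\omega(x,p)$ and $\gamma(p,\cdot,\infty)=1$.
\end{Lemma}

\begin{proof}
Properties (U1) and (U3) follow from (W1). Let $V_i$ touch $V_j$, with $i<j$. In the product \eqref{eq:ab}, use (W3) to move $V_j$ forward until it follows $V_i$. Then (W2) gives (U2).

For \eqref{eq:chain}, split $v$ into twins and apply (W2) to the two halves of $B$. For \eqref{eq:swap}, let $a'$ be a twin placed just before $m(A)$, and apply (W3) to $(a',B,A)$.

Now let $p<AB$, with $A,B$ nonempty. The two formulas give
\[
\omega(A,pB)=\gamma(p,m(B),m(A))\cdot
\begin{cases}\omega(A,B)&\text{if }m(B)<m(A),\\ \omega(B,A)&\text{if }m(A)<m(B).\end{cases}
\]
They also give $\omega(A,p)=\omega(m(A),p)$. Induction proves \eqref{eq:local}.
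\end{proof}

The next statement reduces all orderings to the natural one.

\begin{Proposition}\label{prop:red}
Let $\omega$ satisfy \textup{(PL)}, and suppose that $\odot_\prec=\odot_\alpha$ is an independence for some ordering. Then $\alpha$ satisfies the hypotheses of Theorem~\textup{\ref{thm:all}}, and $\omega=\omega_\alpha$.
\end{Proposition}

\begin{proof}
By (U3), $\omega(e,B)=1$. For $B\lessdot C$, (U3) also gives $\omega(eB,C)=\alpha(e,B,C)=\omega(B,C)$. By (PL) with $A=\{e\}$, the equality $\omega(eB,C)=\omega(B,C)$ holds for $C\lessdot B$ as well. Hence $\omega(A,B)=\alpha(eA,B)$ for all $A,B$.

Let $x<BC$ be any letter. Then $\omega(x,B)=1$, and (U4) gives $\omega(xB,C)=\omega(B,C)$ when $m(B)<m(C)$. By (PL) with $A=\{x\}$, the same holds when $m(C)<m(B)$.

Finally, let $x$ be the first letter of $\pi$, and add $e$ to its block by (U4). This block is now $\lessdot$-first. So $e$ and $x$ occur only in first arguments in \eqref{eq:ab}, and we have just seen that they can be deleted there. Thus $\alpha_\pi$ does not depend on the face of $x$.
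\end{proof}

\subsection{Nesting data and the classification}

In the following definition, $b\to z$ will mean that a singleton of face $b$ may be nested directly before a letter of face $z$. We apply relations between faces to letters as well.

\begin{Definition}
A \emph{nesting datum} on $F$ consists of the following.
\begin{enumerate}
\item[(N1)] A transitive relation $\to$ such that $b\to x\to x$ implies $x\to b$. The faces with $x\to x$ then split into \emph{classes} of mutually related faces, and a class contains all predecessors of its members. The other faces are called \emph{Boolean}.
\item[(N2)] For some of the classes, a division into two nonempty \emph{sides}. We write $b\perp x$ if $b$ and $x$ lie on opposite sides of one class.
\item[(N3)] Numbers $q(x,z)\in\mathbb C$, for all $x\to z$ such that $x$ has a predecessor. For such $x$ and $x\to y\to z$ we require
\[
q(x,y)\ne0\ \Rightarrow\ q(x,z)=1,\qquad q(x,z)\neq0\ \Rightarrow\ q(y,z)=1 .
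\]
\end{enumerate}
By (N3), $q(x,z)$ is $0$ or $1$ when $x$ lies in a class $K$, and it depends on an argument in $K$ only through $K$. The last requirement is:
\begin{enumerate}
\item[(N4)] If $K$ is divided, then $q(K,K)=0$, and $q(K,z)=1$ whenever $z$ has predecessors both inside and outside $K$.
\end{enumerate}
\end{Definition}

For a nesting datum $N$, put
\begin{equation}\label{eq:T}
\begin{aligned}
\nu(b,x;z)&=[b\to z]\,[x\to z]\cdot\begin{cases}q(x,z)&\text{if }b\perp x,\\1&\text{otherwise,}\end{cases}\\
\xi(b,x;z)&=[b\to x\to z]\cdot\begin{cases}1&\text{if }b\perp x,\\q(x,z)&\text{otherwise,}\end{cases}
\end{aligned}
\end{equation}
and write $T=(\nu,\xi)$. Define $\omega_N$ by \eqref{eq:local}, with $\gamma(p,\cdot,\infty)=1$, $\gamma(p,\infty,x)=[p\to x]$, and
\[
\gamma(p,c,x)=\nu(p,c;x)\ \text{ if }c<x,\qquad \gamma(p,c,x)=\xi(p,x;c)\ \text{ if }x<c .
\]

\begin{Theorem}[classification]\label{thm:main}
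Call a weight $\omega$ \emph{admissible} for an ordering if $\mm_\omega$ is a preLie subalgebra and $\odot_\prec$ is an independence.
\begin{enumerate}
\item For the natural order, $N\mapsto\omega_N$ is a bijection from the nesting data onto the admissible weights.
\item For any ordering, the admissible weights are the $\omega=\omega_N$ that satisfy
\begin{equation}\label{eq:comp}
\omega(B,C)=\omega(C,B)\qquad\text{whenever }m(B)<m(C)\text{ and }C\lessdot B .
\end{equation}
Their three products are the same as for the natural order.
\item For every admissible weight, $\odot_\star$ and $\odot_\succ$ are universal products as well.
\end{enumerate}
\end{Theorem}

\begin{Example}\label{ex:data}
(a) Choose $K\subset F$, and let $b\to z$ exactly when $b\in K$. Take $q\equiv0$, with $K$ divided or not, or take $q\equiv1$, with $K$ undivided. We will see that these are the positive cases.

(b) Let every face form a class of its own, with $q\equiv0$. Then $\alpha$ is the indicator of the noncrossing partitions in which all letters of an inner block have the same face as the next letter of the block immediately enclosing it.

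(c) Take three Boolean faces $b\to y\to z$. The number $q(y,z)$ is unconstrained. This gives a complex one-parameter family of preLie algebras and of independences.
\end{Example}

The proof of Theorem~\ref{thm:main} occupies the next three subsections. Both directions use six equations. For faces $x\to y\to z$ and any face $p$, write $(\nu_0,\xi_0)=T(x,y;z)$ and consider
\begin{align}
\nu(p,y;z)&=\xi_0\,\xi(p,x;y)+\nu_0\,\nu(p,x;z)\bigl(1-\xi(p,x;y)\bigr),\tag{E1}\\
\xi(p,y;z)&=\nu_0\,\xi(p,x;z)+\xi_0\,\nu(p,x;y)\bigl(1-\xi(p,x;z)\bigr),\tag{E2}\\
(1-\nu_0)\,\nu(p,x;z)&=\nu(p,x;y)\bigl(1-\nu_0\,\nu(p,x;z)\bigr),\tag{E3}\\
(1-\nu_0)\,\xi(p,x;z)&=\xi(p,x;y)\bigl(1-\xi(p,y;z)\bigr),\tag{E4}\\
0&=\xi_0\,\nu(p,x;y)\bigl(1-\nu(p,x;z)\bigr),\tag{E5}\\
0&=\xi(p,x;y)\bigl(\xi_0-\nu(p,y;z)\bigr).\tag{E6}
\end{align}

\subsection{From a preLie algebra to a nesting datum}

Let $\omega$ be admissible for some ordering. By Proposition~\ref{prop:red}, it satisfies (W1)--(W3), so Lemma~\ref{lem:local} applies. For letters $b<x<z$ put
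\[
\nu(b,x;z)=\omega(z,bx),\qquad \xi(b,x;z)=\omega(x,bz).
\]
We must show that these functions have the form \eqref{eq:T}.

\emph{Step 1: the relation.} By \eqref{eq:chain}, $\omega(x,b)$ is $0$ or $1$. Write $b\to x$ if it is $1$. By \eqref{eq:chain} and \eqref{eq:swap}, $\nu(b,x;z)\ne0$ forces $b\to z$ and $x\to z$, while $\xi(b,x;z)\neq0$ forces $b\to x\to z$. By (W1), $\nu(x,x;z)=[x\to z]$. Identity (PL) for $(A,B,C)=(z,b,x)$ reads
\[
[x\to z]\bigl([b\to z]-[b\to x]\bigr)=\nu(b,x;z)\bigl(1-[b\to x]\bigr).
\]
So $\to$ is transitive, and $\nu(b,x;z)=[b\to z][x\to z]$ if $b\not\to x$.

Next evaluate (PL) on the word $pxyz$ by means of \eqref{eq:local}, taking for $(A,B,C)$ the triples
\[
(z,py,x),\quad(y,pz,x),\quad(z,px,y),\quad(x,pz,y),\quad(y,px,z),\quad(x,py,z).
\]
The results are (E1)--(E6). Below, ``at $(\cdot,\cdot,\cdot,\cdot)$'' specifies the faces substituted for $(p,x,y,z)$.

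If $b\to x\to z$ and $x\not\to b$, then (E1) at $(x,b,x,z)$ gives $\nu(b,x;z)=1$. Suppose in addition that $x\to x$. On the word $xbxx$, apply (W3) with $A=\{4\}$, $B=\{1\}$, $C=\{2,3\}$. It reads $1=[x\to b]$, a contradiction. This proves (N1). We have also shown that $\nu(b,x;z)=[b\to z][x\to z]$ unless $b$ and $x$ lie in one class.

\emph{Step 2: inside a class.} Let $p,x,y$ lie in a class $K$ with $K\to z$, and put $q(x,z)=\xi(x,x;z)$. Equations (E3) and (E4) at $(p,x,x,z)$ give
\begin{equation}\label{eq:up}
\nu(p,x;x)\bigl(1-\nu(p,x;z)\bigr)=0=\xi(p,x;x)\bigl(1-\xi(p,x;z)\bigr).
\end{equation}
Taking $z=x$ shows that both entries of $T(p,x;x)$ are $0$ or $1$. By (E1) at $(x,p,x,x)$, they are not both $0$. There are two possibilities.
\begin{itemize}
\item If $\xi(p,x;x)=1$, then \eqref{eq:up} and (E1) at $(p,x,x,z)$ give $T(p,x;z)=(q(x,z),1)$.
\item If $\nu(p,x;x)=1$, then $\nu(p,x;z)=1$. On the word $ppxxz$, apply (W3) with $A=\{4\}$, $B=\{1,5\}$, $C=\{2,3\}$. It gives $\xi(p,x;z)=\xi(p,p;z)$, so $T(p,x;z)=(1,q(p,z))$.
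\end{itemize}
Equation (E2) at $(x,x,y,z)$ says that $q(x,z)\bigl(\nu(x,y;z)-\xi(x,y;z)\bigr)=0$. Taking $y=x$ shows that $q(x,z)\in\{0,1\}$. If $q(x,z)=1$, then $T(x,y;z)=(1,1)$, and (E2) at $(y,x,y,z)$ becomes
\[
q(y,z)=\xi(y,x;z)+\nu(y,x;y)\bigl(1-\xi(y,x;z)\bigr).
\]
The right side is $1$ under either possibility above. So $q(x,z)=q(K,z)$ does not depend on $x\in K$. By \eqref{eq:up} with $p=x$, if $q(K,x)=1$ for one $x\in K$, then $q(K,z)=1$ for all $z$. Thus (N3) holds whenever its middle face $y$ lies in a class.

Write $p\perp x$ if $\nu(p,x;x)=0$. Then \eqref{eq:T} holds for pairs in $K$. If some $p\perp x$, then $q(K,K)=0$. In that case (E1) with all four faces in $K$ reads
\[
[p\perp y]\equiv[p\perp x]+[x\perp y]\pmod 2,
\]
so $\perp$ divides $K$ into two sides. If $x\perp y$, and $p\to z$ with $p\notin K$, then (E1) gives $1=\nu_0=q(K,z)$. This proves (N2) and (N4).

\emph{Step 3: Boolean faces.} Let $y$ be Boolean with $y\to z$, and let $p,x$ be predecessors of $y$. Here $\nu_0=1$, and (E2) reads
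\begin{equation}\label{eq:bool}
\xi(p,y;z)=\xi(p,x;z)+\xi(x,y;z)\,\nu(p,x;y)\bigl(1-\xi(p,x;z)\bigr).
\end{equation}
We claim that $\xi(p,y;z)=\xi(x,y;z)$. This is immediate if $p\not\to x$, and by symmetry if $x\not\to p$. Otherwise $p,x$ lie in one class. If $\xi(p,x;z)=0$, then $p\not\perp x$, so $\nu(p,x;y)=1$ and the claim follows. If not, then $\xi(p,x;z)=\xi(x,p;z)=1$, and both sides of the claim equal $1$. So $q(y,z)=\xi(p,y;z)$ is well defined, and \eqref{eq:T} holds in all cases.

It remains to prove (N3) for Boolean $y$. Choose $p\to x$ with $p\not\perp x$. Then \eqref{eq:bool} becomes $q(x,z)(1-q(y,z))=0$, which is the second implication. On the word $ppxyz$, apply (PL) with $A=\{3\}$, $B=\{1,5\}$, $C=\{2,4\}$. With $r=\xi(p,p;z)$, it reads
\[
q(x,z)\,q(x,y)\,q(y,z)-q(x,y)\,r=q(x,y)(1-r).
\]
So $q(x,y)\ne0$ implies $q(x,z)q(y,z)=1$, and the second implication then gives $q(x,z)=1$.

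We have constructed a nesting datum $N$, and $\omega=\omega_N$ by \eqref{eq:local}. The same formulas recover any datum $N$ from $\omega_N$, so $N\mapsto\omega_N$ is injective.

\subsection{From a nesting datum to a preLie algebra}

Let $\omega=\omega_N$. For $x\to y\to z$ and any face $p$, formula \eqref{eq:T} leaves four cases:
\[
\begin{array}{c|l|c|c|c}
&\text{case}&T(p,x;y)&T(p,x;z)&T(p,y;z)\\\hline
1&p\to x,\ q(x,y)\ne0&(\nu_1,\xi_1)&(1,1)&(1,1)\\
2&p\to x,\ q(x,y)=0,\ p\not\perp x&(1,0)&(1,s)&(\nu_0,\xi_0)\\
3&p\to x,\ q(x,y)=0,\ p\perp x&(0,1)&(s,1)&(\xi_0,\nu_0)\\
4&p\not\to x&(i,0)&(j,0)&(j,i\xi_0)
\end{array}
\]
Here $s=q(x,z)$ and $i=[p\to y]\le j=[p\to z]$. The entries satisfy the following constraints.
\begin{itemize}
\item In row 1, $\nu_0=\xi_0=1$, by (N3).
\item In rows 2 and 3, $s\ne0$ implies $\nu_0=\xi_0=1$, by (N3).
\item In row 3, $s=\nu_0\xi_0$. If $y$ is in the class of $x$, this holds because $s=q(y,z)$. If $y$ is Boolean, then $s=1$ by (N4).
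\item In row 4, $j=1$ implies $\nu_0=1$, by (N4). Also, $i=1$ forces $y$ to be Boolean, which explains the last entry.
\end{itemize}
Substituting each row shows that (E1)--(E6) hold.

We will prove the required identities by adding letters at the front of a word. To avoid empty sets, adjoin Boolean faces $\infty_1\to\infty_2\to\infty_3$ that receive arrows from all of $F$, with $q(\cdot,\infty_h)=1$ for $h=1,2,3$. This is again a nesting datum, and it reproduces the conventions for $\infty$. Given three disjoint sets, end each with its own letter $\infty_h$. These letters serve as next letters but contribute no factors.

Put $\sigma(A,B)=\prod_{p\in AB}\gamma(p,p',p'')$. This function is symmetric, and it equals $\omega(A,B)$ when $m(B)<m(A)$. Adding a first letter $p$ to $B$ multiplies it by $\gamma(p,m(B),m(A))$. For three sets $A,B,C$, put
\[
X_A=\sigma(B,C)\,\sigma(A,BC),
\]
and define $X_B,X_C$ in the same way. Let $P,Q,R$ be the same three sets, listed in the order of their first letters $x<y<z$, and put $Y=X_P$. If $Y\neq0$, the factors at $x$ and $y$ show that $x\to y\to z$.

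\begin{Lemma}\label{lem:three}
\textup{(a)} $X_Q=\xi(x,y;z)\,Y$ and $X_R=\nu(x,y;z)\,Y$.

\textup{(b)} If $B$ touches $C$, then $X_A=Y$. If moreover $Y\neq0$, then $m(B)$ and $m(C)$ lie in one class.
\end{Lemma}

\begin{proof}
(a) For the empty word all quantities are $1$. Assume (a), and add a first letter $p$. If $Y=0$, all three $X$ remain zero. Otherwise the new values of $(X_P,X_Q,X_R)$, divided by the old $Y$, are
\begin{align*}
p\in P:&\quad \nu(p,x;y)\cdot\bigl(1,\ \xi_0\,\nu(p,x;z),\ \nu_0\,\nu(p,x;z)\bigr),\\
p\in Q:&\quad \xi(p,x;y)\cdot\bigl(\nu(p,y;z),\ \xi_0,\ \nu_0\,\nu(p,x;z)\bigr),\\
p\in R:&\quad \bigl(\xi(p,x;y)\,\xi(p,y;z),\ \xi_0\,\nu(p,x;y)\,\xi(p,x;z),\ \nu_0\,\xi(p,x;z)\bigr).
\end{align*}
In the four rows these become
\[
\begin{array}{c|c|c|c}
&p\in P&p\in Q&p\in R\\\hline
1&(\nu_1,\nu_1,\nu_1)&(\xi_1,\xi_1,\xi_1)&(\xi_1,\nu_1,1)\\
2&(1,\xi_0,\nu_0)&0&(0,s,s)\\
3&0&(\xi_0,\xi_0,s)&(\nu_0,0,\nu_0)\\
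4&(i,i\xi_0,i)&0&0
\end{array}
\]
For the three columns, claim (a) asks respectively for
\[
(X_R,X_Q)=X_P\,T(p,y;z),\qquad (X_R,X_P)=X_Q\,T(p,x;z),\qquad (X_Q,X_P)=X_R\,T(p,x;y).
\]
Comparing the two tables confirms this.

(b) Start with the final segment that begins with the two twins. There $A=R$, and $x,y$ have the same face. If $Y\ne0$, this face lies in a class $K$ and $\nu_0=1$, so (b) holds.

Now add a first letter $p$. By (a), we may assume that the old and the new $Y$ are nonzero. If $p$ joins $A$, there is nothing to prove. Otherwise $p$ has an arrow to a letter in $K$, so $p\in K$. Also $x,y\in K$, and $z\in K$ unless $A=R$. If $q(K,K)=1$, we are in row 1 with $\nu_1=\xi_1=1$, and all three $X$ agree. If $q(K,K)=0$, we are in row 2 or row 3, and there are three cases.
\begin{itemize}
\item If $p\in P$, the three values are unchanged.
\item If $p\in Q$, we are in row 3. The case $A=P$ is clear. If $A=R$, then $\nu_0=1$ by induction, so $s=\xi_0$.
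\item If $p\in R$, then $z\in K$ and $s=0$, so we are in row 3. The case $A=P$ is clear. If $A=Q$, then $\xi_0=1$ by induction, so $\nu_0=s=0$. This contradicts the assumption on the new $Y$.\qedhere
\end{itemize}
\end{proof}

\begin{Proposition}\label{prop:suff}
The weight $\omega_N$ satisfies \textup{(PL)} and \textup{(W1)--(W3)}.
\end{Proposition}

\begin{proof}
The deletion rule in (W1) is part of the definition. For twins $v<v'$ in one set, the factor at $v$ is $[v\to v'']$, or $1$ if $v''=\infty$. Whenever it vanishes, so does the factor at $v'$. This gives the contraction rule.

For nonempty $C$, put
\[
t=\sigma(A,B)\,\omega(AB,C),\qquad t_A=\sigma(A,BC)\,\omega(B,C),\qquad t_B=\sigma(B,AC)\,\omega(A,C).
\]
We prove two claims, together with their versions with $A$ and $B$ exchanged.
\begin{enumerate}
\item[(i)] If the first letter lies in $B$, then $t-t_A-t_B=-X_A$.
\item[(ii)] If $B$ touches $C$, then $t=t_A$.
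\end{enumerate}
These suffice. Indeed, let $m(B)<m(C)$ and delete the letters of $A$ before $m(B)$. Then (i) is (PL), and the two versions of (ii) are (W2) and (W3).

\emph{Proof of \textup{(i)}.} Start with the final segment beginning at $m(C)$, and add letters to $A$ or $B$. The factors $\omega(\cdot,C)$ do not change. Before each step, Lemma~\ref{lem:three}(a) and the induction hypothesis give the following.
\begin{itemize}
\item If $C=P$, then $(t,t_Q,t_R)=(X_P,X_Q,X_R)=Y\,(1,\xi_0,\nu_0)$.
\item If $C=Q$, then $t_P=Y$ and $t-t_R=Y(1-\nu_0)$. A new letter multiplies $t$ and $t_R$ by the same factor.
\item If $C=R$, then $t-t_P-t_Q=-Y\xi_0$. A new letter multiplies all three terms by the same factor.
\end{itemize}
If $Y=0$, the claim after the step reads $0=0$. Otherwise, let $p$ join the earlier or the later of the two sets other than $C$, and divide by $Y$. Using the values of $X$ computed in the previous proof, the claim becomes (E1) or (E2) if $C=P$. It becomes (E3) or (E4) if $C=Q$, and (E5) or (E6) if $C=R$.

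\emph{Proof of \textup{(ii)}.} Start with the shortest final segment that contains $C$ and the twins. If it begins with $m(C)$, then $t=Y$ and $t_A=X_A$. Otherwise it begins with the twin in $B$, followed by $m(C)$, and then $t-t_A=Y-X_A$ by the second case above. Either way, $t=t_A$ by Lemma~\ref{lem:three}(b).

Once $m(B)<m(C)$, new letters multiply $t$ and $t_A$ by the same factor. So it remains to treat a segment that begins with $c=m(C)$ and has $Y\neq0$, up to the moment when a letter joins $B$. During this stage $b=m(B)$ and $c$ lie in one class $K$. With $a=m(A)$, it suffices to show that
\[
\gamma(p,b,a)=\gamma(p,c,a)\quad\text{and}\quad\gamma(p,a,b)=\gamma(p,a,c)\qquad\text{for all }p.
\]
\begin{itemize}
\item If $a<c$, this says that $T(p,a;b)=T(p,a;c)$, which holds because $b,c\in K$.
\item If $c<b<a$, then $X_A=Y$ gives $\nu(c,b;a)=1$. So $b\not\perp c$ or $q(K,a)=1$, and in both cases $T(p,b;a)=T(p,c;a)$.
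\item If $c<a<b$, then $a\in K$, and $X_A=Y$ gives $\xi(c,a;b)=1$. So $c\perp a$ or $q(K,K)=1$. In both cases $T(p,a;b)$ is $T(p,c;a)$ with its entries exchanged.\qedhere
\end{itemize}
\end{proof}

\subsection{Triples of universal products}

\begin{proof}[End of the proof of Theorem~\textup{\ref{thm:main}}]
(1) We have shown that every admissible weight is a unique $\omega_N$. Conversely, each $\omega_N$ is admissible for the natural order by Proposition~\ref{prop:pl}, Lemma~\ref{lem:local} and Proposition~\ref{prop:suff}.

(2) For an admissible weight, Proposition~\ref{prop:red} and Theorem~\ref{thm:all} show that both orderings give the same $\alpha$. On two-block partitions this is \eqref{eq:comp}.

Conversely, assume \eqref{eq:comp}. By (PL), two consecutive blocks $B,C$ with $\omega(B,C)=\omega(C,B)$ can be exchanged in either product \eqref{eq:ab}. We can pass from one ordering of the blocks to the other by exchanging only pairs on which they disagree. So $\alpha$ and $\beta$ are the same for both orderings. The product $\odot_\star$ does not involve the ordering.

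(3) By (2), we may use the natural order. By \eqref{eq:magnus}, the extension $\Phi_2$ in \eqref{eq:star} is $\exp_\prec\hat k$, where $k$ denotes the $\alpha$-cumulants of $\varphi_2$. Hence
\[
\Phi_2(A|D)=\sum_{\pi}\alpha_{\{eA\}\cup\pi}\prod_{V\in\pi}k(V)=(\varphi_{eA}\odot_\alpha\varphi_2)(ew),
\]
with $\varphi_{eA}$ a test functional. This is invariant under contracting twins in $A$, by (U1). It is consistent in the letters of $D$, because $\odot_\alpha$ is a universal product. So $\odot_\star$ is universal.

For $\odot_\succ$ we have $\beta_\pi=\prod_j\sigma(V_j,V_{j+1}\cdots V_n)$, and (U1) is clear. We prove (U2) by induction on the number of blocks. Let $B$ touch $C$, with $m(B)<m(C)$. Blocks starting before $B$ contribute equally to both sides, so assume that $B$ is first. If $C$ is second, (U2) is Lemma~\ref{lem:three}(b), applied to $B$, $C$ and the union of the other blocks.

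Otherwise let $D$ be the second block. Let $\rho=\pi\setminus\{B,C,D\}$, with union $E$. Lemma~\ref{lem:three}(b) for $D,B,CE$, the induction hypothesis, and Lemma~\ref{lem:three}(a) for $BC,D,E$ give in turn
\[
\beta_\pi=\sigma(D,BCE)\,\beta_{\pi\setminus\{D\}}
=\sigma(B,C)\,\sigma(D,BCE)\,\sigma(BC,E)\,\beta_\rho
=\sigma(B,C)\,\xi\bigl(b,d;m(E)\bigr)\,\beta_{\pi'},
\]
where $b=m(B)$ and $d=m(D)$. We must show that $\xi(b,d;m(E))=1$ when $\sigma(B,C)\beta_{\pi'}\ne0$.

Since $\sigma(B,C)\ne0$, each letter of $BC$ has an arrow to the next letter of the other block. So all letters of $BC$ up to the twins lie in one class $K$. Let $b=b_1<\dots<b_h$ be the letters of $BC$ before $d$. The next one, $b_{h+1}$, also lies in $K$. The nonzero number $\sigma(BC,DE)$ contains the factors $\nu(b_l,b_{l+1};d)$ for $l<h$, and the factor $\xi(b_h,d;b_{h+1})$. Hence $d\in K$, and either $q(K,K)=1$ or $b\perp d$. Finally, $\sigma(D,E)\neq0$ gives $d\to m(E)$. So $\xi(b,d;m(E))=1$.
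\end{proof}

\subsection{The other two exponentials}

For $G\subset F$, let $\omega^G(A,B)$ be $0$ if some letter of $A$ with face in $G$ lies between two letters of $B$, and $1$ otherwise.

\begin{Theorem}[shuffle exponential]\label{thm:star}
The weights for which $\mm_\omega$ is a preLie subalgebra and $\odot_\star$ is an independence are exactly the $\omega^G$. The corresponding product is monotone on the faces in $G$ and tensor on the others, and it is positive.
\end{Theorem}

\begin{proof}
Let $\omega$ be such a weight. The product of the test functionals $\varphi_A,\varphi_B,\varphi_C$ takes the value $\omega(A,B)\omega(AB,C)$. As in Lemma~\ref{lem:up}, consistency gives invariance under contracting twins, and it gives (W2) for either order of $B$ and $C$. Factorization shows that letters of $A$ before or after all of $B$ can be deleted. In particular $\omega(A,y)=1$ for a single letter $y$, and (PL) with $C=\{y\}$ reads
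\begin{equation}\label{eq:rec}
\omega(Ay,B)=\omega(A,B)-\omega(A,By)\bigl(1-\omega(y,B)\bigr).
\end{equation}
So $\omega$ is determined by the values $\omega(x,B)$.

Formula \eqref{eq:chain} holds with the same proof. It shows that $\omega(x,B)=\omega(x,bc)=:\tau(b,x,c)$ when $b<x<c$ are the neighbours of $x$ in $B$. Let $b<y<x<c$, and let $b'$ be a twin before $b$. Applying (W2) to $(x,b'y,bc)$ gives
\[
\omega(xy,bc)=\tau(y,x,c)\,\tau(b,y,c).
\]
Together with \eqref{eq:rec}, this yields $\tau(b,x,c)=\tau(y,x,c)$. So $\tau$ does not depend on its first argument, and by symmetry it does not depend on its last. Taking $y$ to be a twin of $x$ shows that $\tau^2=\tau$. Let $G$ be the set of faces with $\tau=0$. Then $\omega=\omega^G$, provided that $\omega^G$ satisfies (PL), and hence \eqref{eq:rec}.

For $\omega=\omega^G$, the left side of (PL) is $\omega(A,B)\omega(A,C)\bigl(\omega(B,C)-\omega(C,B)\bigr)$. If the last factor is nonzero, the spans of $B$ and $C$ overlap, so $\omega(A,BC)=\omega(A,B)\omega(A,C)$. This proves (PL).

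Let $D_1,D_2,\dots$ be the pieces into which the $G$-letters of $A$ cut $D$. Expand $\exp_\star\hat k\,(A|D)$ over ordered partitions. Every block must lie in one piece, and the weights factor over the pieces. Counting the interleavings of the blocks gives $\Phi(A|D)=\prod_h\varphi(D_h)$. So \eqref{eq:star} is an independence.

If the $\varphi_i$ are vector states, their product is the vacuum state of the following representation, which appears in \cite{GHU}. A letter $b$ of $\mathcal A_2$ acts as $1\otimes b$. A letter $a$ of $\mathcal A_1$ acts as $a\otimes P_\Omega$ if its face is in $G$, and as $a\otimes1$ otherwise. Here $P_\Omega$ is the vacuum projection. This proves positivity.
\end{proof}

\begin{Theorem}[right half-shuffle exponential]\label{thm:right}
For any weight and any ordering, if $\odot_\succ$ is an independence, then it is tensor independence or Boolean independence.
\end{Theorem}

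\begin{proof}
By (U4) we may add $e$ to the block $V$ of the first letter. Then \eqref{eq:ab} gives
\begin{equation}\label{eq:brec}
\beta_\pi=\beta(V,V^c)\,\beta_{\pi\setminus\{V\}} .
\end{equation}
In two-block weights we now list the block of the first letter first. By \eqref{eq:brec} and (U3), $\beta(A,BZ)=\beta(A,B)$ whenever $AB<Z$. For $x\in A$ with $x>m(B)$, split $A$ at $x$ by (U2). Then \eqref{eq:brec} gives
\begin{equation}\label{eq:bsplit}
\beta(A,B)=\beta(A_{\le x},B_{<x})\,\beta(B,A_{\ge x}).
\end{equation}
Call $(A,B)$ a \emph{nesting} if $B$ lies between two consecutive letters of $A$. If $x$ is the first letter of $A$ after $m(B)$, the first factor in \eqref{eq:bsplit} is a nesting. So if all nestings have weight $0$, then $\beta$ is the indicator of the interval partitions.

Otherwise, by (U4), there is a nesting $(A,B)$ of nonzero weight in which a single letter $x$ of $A$ follows $B$. Append any words $W$ and $Z$, with $x<W<Z$. Then $\beta(AW,BZ)=\beta(A,B)$, so \eqref{eq:bsplit} gives $\beta(BZ,xW)=1$.

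Apply the same argument to the nesting $(Bz,xW)$, for any letter $z>W$. It gives $\beta(xWZ',zW')=1$ for all $z<W'<Z'$. Removing $x$ by (U4), we see that all nestings have weight $1$. By \eqref{eq:bsplit}, \eqref{eq:brec} and induction, $\beta\equiv1$.
\end{proof}

\subsection{Positivity and pairs of faces}

We recall two positive symmetric products. In both, some faces are declared Boolean, and no Boolean letter may lie between two letters of another block.
\begin{itemize}
\item For \emph{tensor-Boolean} independence, $\alpha$ is the indicator of this condition \cite{GHU,GV}.
\item For \emph{free-free-Boolean} independence, the other faces are declared left or right. The partition must also be noncrossing for the necklace order, with Boolean letters counted as left \cite{Liu2}.
\end{itemize}
Any of these types may be absent. Several faces of one type are treated as a single face, their free product.

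\begin{Corollary}\label{cor:pos}
A positive symmetric independence is the product $\odot_\prec$ of a preLie subalgebra $\mm_\omega$, for some ordering, if and only if it is free-free-Boolean or tensor-Boolean.
\end{Corollary}

\begin{proof}
Suppose that $\omega_N$ gives a positive product. Then $\omega_N=\omega_\alpha$, and $\alpha$ does not depend on the face of the last letter. So $[b\to z]$ and $T(b,x;z)$ do not depend on $z$. Thus $b\to z$ holds exactly when $b\to b$, and $q$ is constant. These are the data of Example~\ref{ex:data}(a).

Conversely, for the two listed products, $\omega_\alpha$ satisfies \eqref{eq:local}. Their definitions show that $\omega_\alpha$ agrees with the weights of Example~\ref{ex:data}(a) on words of at most three letters. Hence it agrees with them on all words.
\end{proof}

In particular, the nontrivial continuous deformations of tensor, free and bifree independence in \cite{GHU} satisfy the fixed point equation of Theorem~\ref{thm:all}, but their spaces $\mm_\omega$ are not preLie subalgebras.

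\begin{Corollary}\label{cor:two}
Let $F=\{\LL,\RR\}$. For the natural order there are exactly $20$ admissible weights. For the necklace order there are exactly four, the indicators of the following sets of patterns $(A,B)$:
\[
\begin{array}{l|l}
\odot_\prec&\text{condition on }(A,B)\\\hline
\text{tensor}&\text{none}\\
\text{bifree}&B\text{ is a necklace interval}\\
\text{Boolean-free}&B\text{ is an interval, and a final one if it contains an }\LL\\
\text{Boolean-tensor}&\text{no }\LL\text{ of }B\text{ precedes a letter of }A,\\
&\text{and no }\LL\text{ of }A\text{ lies between two letters of }B
\end{array}
\]
For the necklace order, exactly seven sets $U$ give a preLie subalgebra $\mm_U$ for which one of the three products is an independence. They are these four and the supports of $\omega^G$ for the three nonempty sets $G\subset F$.
\end{Corollary}

\begin{proof}
There are $3$ nesting data in which $F$ is one class, $4$ with two classes, and $3$ with no class. Suppose that there is one class $\{f\}$ and one Boolean face $z$. There are $2$ data with $f\not\to z$, and $3$ with $f\to z$, namely $(q(f,f),q(f,z))=(0,0),(0,1),(1,1)$. With the two choices of $f$, the total is $3+4+3+10=20$.

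For the necklace order, condition \eqref{eq:comp} on the words $\RR\RR$ and $\RR\LL$ forces $\RR\to\RR$ and $\RR\to\LL$. Six data remain. The undivided class $F$ with $q=0$ violates \eqref{eq:comp} on $\RR\LL\RR$ with $C=\{2\}$. The datum with $\LL$ Boolean, $q(\RR,\RR)=0$ and $q(\RR,\LL)=1$ violates it on $\RR\RR\RR\LL$ with $C=\{2,4\}$. The other four belong to Example~\ref{ex:data}(a), and the formula $\omega(A,B)=\alpha(eA,B)$ gives the table.

We check \eqref{eq:comp} for these four. Let $m(B)<m(C)$ and $C\lessdot B$. By \eqref{eq:swap}, we may assume that $\omega(B,C)=1$. The tensor case is trivial. In the bifree case, $C$ is an initial necklace interval, so its complement $B$ is a necklace interval too.

In the last two cases, no letter of $B$ follows an $\LL$ of $C$. Since $C\lessdot B$, the set $B$ therefore contains no $\LL$. In the Boolean-tensor case this gives $\omega(C,B)=1$. In the Boolean-free case, the interval $C$ contains an $\LL$ or the last letter. So $B<C$, and again $\omega(C,B)=1$.

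Theorem~\ref{thm:star} adds three sets, since $\omega^\varnothing\equiv1$. They differ from the last three rows of the table, which exclude the word $\LL\RR\LL$ with $B=\{1,2\}$.

Finally, suppose that $\odot_\succ$ is an independence, and apply Theorem~\ref{thm:right}. The product cannot be Boolean. If it were, \eqref{eq:brec} would also hold for the $\lessdot$-first block by \eqref{eq:ab}, and the three singletons on $\RR\LL\RR$ would have weight $0$. So it is the tensor product, and $\omega(A,B)=1$ whenever $B\lessdot A$. Put $\eta=1-\omega$. When $C\lessdot AB$, identity (PL) reads
\[
\eta(AC,B)=\eta(A,B)+\eta(C,B).
\]
Suppose that $\eta(C,B)=1$. Let $A$ consist of one twin of each letter of $C$, chosen $\lessdot$-later. Then $\eta(AC,B)=2$, which is impossible for $\omega=1_U$. Hence $U$ is the set of all patterns.
\end{proof}

\begin{Remark}
The third row of the table answers the question on Boolean-free independence, within the shuffle algebra of \cite{DGG} itself. By Theorem~\ref{thm:main}(3), this independence belongs to a triple of universal products. Its two companions are not positive. Indeed, $\omega(x,l)=0$ when $l<x$ and $l$ has face $\LL$, so both assign the value $0$ to the product $lx$, for variables taken from the two algebras in a suitable order. By Proposition~\ref{prop:red} the weight is determined by the independence. The loss of positivity anticipated in \cite{DGG} is therefore unavoidable for a triple in which Boolean-free independence is the left half-shuffle product.
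\end{Remark}

\section{Conclusion and perspectives}

\subsection{Summary}

The left half-shuffle equation holds for every positive symmetric multi-faced independence. Closure under the preLie product is much more restrictive. Together with the axioms of independence, it forces the weight to come from a nesting datum, and each nesting datum gives a triple of universal products. The two preLie algebras of \cite{DGG} correspond to the data in which $\{\LL,\RR\}$ is a single class, either divided or with $q=1$.

\subsection{Outlook}

Two questions are not settled here. First, Theorem~\ref{thm:right} determines the independences given by the right half-shuffle exponential, but it does not list the complex weights that give them. These weights are not unique: in the natural order, both $\omega^F$ and $\omega(A,B)=[B<A]$ give Boolean independence. Second, we have not classified the preLie algebras for which all three products violate the factorization axiom.

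\end{document}
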